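\documentclass[11pt]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\FF{\mathbf F}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GU{\mathrm{GU}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\SO{\mathrm{SO}}
\newcommand\ee{\mathsf e}
\newcommand\pp{\mathsf p}
\usepackage{hyperref}
\title[Minimal polynomials in cross characteristic]{Minimal Polynomials in Cross-Characteristic Representations of Unitary, Symplectic and Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the minimal polynomial of every element of a finite unitary, symplectic or spin group of large dimension in every nontrivial irreducible representation in non-defining characteristic, apart from some small representations of Weil type.
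Its degree is always the order of the element modulo the centre.
For the corresponding simple groups, every element therefore has a nonzero invariant vector.
\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a power of a prime $p$, and let $G$ be $\SU_n(q)$, $\Sp_n(q)$ or $\mathrm{Spin}^\epsilon_n(q)$. For even $q$, the last of these means $\Omega^\pm_n(q)$ with $n$ even.
Let $V$ be an irreducible $G$-module over an algebraically closed field $F$ of characteristic $\ell\neq p$, where $\ell=0$ is allowed.
For $g\in G$, write $o(g)$ for the order of $g$ modulo $Z(G)$, and $c_g$ for the scalar by which $g^{o(g)}$ acts on $V$.
In $\Sp_n(q)$, the characters of the unipotent radical of the stabilizer of a Lagrangian subspace correspond to quadratic forms on that subspace.
Call $V$ \emph{anisotropic} if every form that occurs in it is anisotropic modulo its radical, and so has rank at most two.

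\begin{main}
There is an absolute constant $n_0$ with the following property.
If $n\geq n_0$, then every $g\in G$ has minimal polynomial $x^{o(g)}-c_g$ on $V$, unless $V$ is one of the following:
\begin{enumerate}
\item the trivial module,
\item a Weil module of $\SU_n(q)$,
\item an anisotropic module of $\Sp_n(q)$.
\end{enumerate}
\end{main}

No condition is placed on $q$ or on $g$, and $\ell$ may divide $o(g)$.
The modules in (3) are Weil modules when $q$ is even, and have dimension less than $q^{3n}$ when $q$ is odd (Remark~\ref{rem:small}).
Some exceptions are unavoidable: for odd $p$, a transvection in $\Sp_n(p)$ has only $(p+1)/2$ eigenvalues on a Weil module.
We do not treat the listed modules, small $n$, or the groups $\SL_n(q)$.

Amrutha, Prasad and Velmurugan~\cite{APV}, building on work of Swanson~\cite{Sw}, found the permutations that fix a nonzero vector in each complex irreducible representation of $S_n$.
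Their question is part of a problem of Tiep and Zalesskii \cite[Problem~1.1]{TZ}: find the elements whose minimal polynomial in an irreducible representation has degree less than $o(g)$.
Zalesski~\cite{Za} surveys the problem and its applications.
In characteristic zero it has been solved for symmetric and alternating groups by Staroletov~\cite{St}, and for their double covers by Prasad, Velmurugan and Staroletov~\cite{PVS}.

For classical groups, the general results in the literature concern elements of prime power order.
Di Martino and Zalesskii~\cite{DZ1,DZ2} treated those that lie in a proper parabolic subgroup.
For semisimple elements there is the following bound \cite[Theorem~1.3 and Corollary~1.4]{TZ}.
\begin{theorem}
Let $n\geq 7$, let $V$ be nontrivial, and let $g$ be semisimple with $o(g)=s^a>1$, where $s$ is prime.
The minimal polynomial of $g$ on $V$ has degree at least $s^{a-1}(s-1)-1$.
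Outside a specified list of cases its degree exceeds $s^{a-1}(s-1)$.
\end{theorem}

Several of our tools come from earlier work.
We handle parabolic subgroups by permuting eigenspaces of $p$-subgroups, as in \cite{DZ1}.
We attach forms to a module, as in \cite{GMST,GT,GuH}.
We reduce irreducible elements to field extension subgroups and then use blocks, as in \cite{TZ}.
The main difficulty is a Singer torus of a unitary group of prime degree, where no such reduction is available.
There we bound Brauer character values by an identity for symmetric functions (Lemma~\ref{lem:brauer}), and obtain Jordan blocks of full size by counting (Lemma~\ref{lem:crux}).

The main theorem has the following consequences for the simple group $S=G/Z(G)$.
\begin{theorem}
Let $n\geq n_0$, and let $V$ be an irreducible $FS$-module that is not listed in the main theorem.
\begin{enumerate}
\item The restriction of $V$ to any cyclic subgroup has a nonzero free summand.
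In particular, every element of $S$ has a nonzero invariant vector in $V$.
\item Let $M$ be a finite $\FF_\ell S$-module such that $V$ is a composition factor of $F\otimes M$.
In any extension of $S$ with kernel $M$, the element orders are precisely the numbers $k$ and $\ell k$, where $k$ runs over the element orders of $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g\in S$ have order $k$.
Some vector of $V$ has annihilator $(x^k-1)$. It generates a free $F\langle g\rangle$-module, which is injective. This gives (1).
For (2), the operator $N=1+g+\dots+g^{k-1}$ is nonzero on $V$, and hence on $M$.
If $\tilde g$ lifts $g$ and $v\in M$, then $(v\tilde g)^k=(Nv)\tilde g^k$.
So some lift of $g$ has order $\ell k$, and every lift has order $k$ or $\ell k$.
\end{proof}
For $F=\mathbf C$, part (1) implies that the trivial representation is immersed in $V$ in the sense of \cite{PR}.
Part (2) may be compared with the results on recognition among covers in \cite{Gr}, which produce one element order that does not occur in $S$.

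\section{Proof of the Main Theorem}
All modules are finite dimensional over $F$.
The phrase ``sufficiently large'' refers to a bound that is independent of $q$ and $\ell$.
Subscripts $\ell$ and $\ell'$ denote the $\ell$-part and the $\ell'$-part of an element or an abelian group. The $\ell$-part is trivial if $\ell=0$.

Let a finite abelian group $A$ act on $V$, and let $B\leq A$ act by scalars.
For a homomorphism $\theta:A\to F^\times$ that agrees with these scalars, put
\[
\sigma_{A/B}=\sum_{a\in A/B}\theta(a)^{-1}a .
\]
Call $V$ \emph{$A/B$-full} if $\sigma_{A/B}V\neq0$ for every such $\theta$.
When $A=\langle g\rangle Z(G)$ and $B=Z(G)$, this operator is a nonzero multiple of $(x^{o(g)}-c_g)/(x-\theta(g))$ evaluated at $g$.
So the main theorem asserts exactly that $V$ is $A/B$-full.

If $B\leq A_1\leq A$, then $A_1$ acts through $\theta$ on $\sigma_{A_1/B}V$, and
\begin{equation}\label{eq:stages}
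\sigma_{A/B}=\sigma_{A/A_1}\sigma_{A_1/B}.
\end{equation}
In particular, fullness passes from $A$ to $A_1$.
It also passes from a subquotient of $V$ to $V$.
Next, suppose that $A$ permutes the summands of a direct sum inside $V$.
If the stabilizer $A_0$ of a nonzero summand acts on it through $\theta$, and $\ell\nmid[A_0:B]$, then $\sigma_{A/B}$ is injective on that summand.
We call this the \emph{orbit principle}.

\begin{lemma}\label{lem:rankone}
Let $H=B\cup BsB$ be a finite group, where $B=U\rtimes D$, $U$ is a $p$-group, and $D$ is abelian and normalized by $s$.
Let $T\leq H$ be abelian, and let $T\cap B$ act by scalars on an $H$-module $M$.
If $d$ and $sds^{-1}$ act differently on $M^U$ for some $d\in D$, then $M$ is $T/(T\cap B)$-full.
\end{lemma}
\begin{proof}
Suppose that $\sigma=\sigma_{T/(T\cap B)}$ kills $M$.
Let $\varepsilon$ be the averaging idempotent of $U$.
Since $T\setminus B\subset UsDU$, the equation $\varepsilon\sigma v=0$ gives an element $\gamma\in FD$ with $v=\varepsilon s\gamma v$ for all $v\in M^U$.
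Then
\[
dv=\varepsilon s\gamma dv=(sds^{-1})\varepsilon s\gamma v=(sds^{-1})v.\qedhere
\]
\end{proof}

Let $W$ be the natural module of $G$, over $K=\FF_{q^2}$ in the unitary case and $K=\FF_q$ otherwise.
Its form $(\,,)$ is skew-Hermitian, alternating, or the polar form of a quadratic form.
A bar denotes the $q$th power map of $K$.
A \emph{singular} subspace is a totally singular one, or a totally isotropic one if $W$ is not orthogonal.

Let $\hat G=\hat G(W)$ be $\GU(W)$, $\Sp(W)$, or the special Clifford group of $W$. For orthogonal $W$ and even $q$, take $\hat G=\Omega(W)$.
Let $Z$ be the central subgroup of elements that act on $W$ by scalars.
We assume that $Z$ acts by scalars on every $\hat G$-module, and shorten ``$A/Z$-full'' to ``$A$-full''.
We identify $p$-subgroups of $\hat G$ with their images on $W$. Any other group of isometries stands for its preimage in $\hat G$.
Preimages of tori are abelian. If $W=W_1\perp W_2$, then $\hat G(W_1)$ and $\hat G(W_2)$ commute.

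Fix a nontrivial character $\omega:K\to F^\times$ that factors through the trace to $\FF_q$.
For a singular subspace $X$, let $N_X$ be the group of isometries that are trivial on $X$ and on $X^\perp/X$.
Let $Z_X$ be its central subgroup of elements that are trivial on $X^\perp$.
For $w\in W$ put $f_w=(\,\cdot\,,w)\in X^*$.
Given $f=f_w$ and $h\in X^*$, define a character $fh$ of $Z_X$ by
\begin{equation}\label{eq:fh}
(fh)(z)=\omega(h(zw-w)).
\end{equation}
We write the character group of $Z_X$ additively.
It is the space of Hermitian, quadratic or alternating forms on $X$, according as $W$ is unitary, symplectic or orthogonal.
Here $fh$ corresponds to $f\bar h+h\bar f$, to the product of $f$ and $h$, or to $f\wedge h$.
This identification respects the action of $\GL(X)$ and restriction to subspaces.
A form $\psi$ \emph{occurs} in $V$ if its eigenspace $V_\psi$ is nonzero.
A form on a plane is \emph{hyperbolic} if it equals $fh$ with $f,h$ independent.

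\begin{definition}[Isotropic module]
Let $W$ have Witt index at least $3$.
A module for $G$ or $\hat G$ is \emph{isotropic} if a hyperbolic form on a singular plane occurs in it. Otherwise it is \emph{anisotropic}.
\end{definition}
By Witt's theorem, all hyperbolic forms on all singular planes occur in an isotropic module.
A module is isotropic if and only if one of its composition factors is.

For a singular vector $e\neq0$, write $N_e=N_{Ke}$ and $Z_e=Z_{Ke}$.
An element $u\in N_e$ acts on $e^\perp$ by $y\mapsto y+\lambda_u(y)e$.
The map $u\mapsto\lambda_u$ identifies $N_e/Z_e$ with $(e^\perp/Ke)^*$.
So the characters of $N_e/Z_e$ are $\chi_w(u)=\omega(\lambda_u(w))$, with $w\in e^\perp/Ke$.
Let $V(e,w)$ be the eigenspace of $\chi_w$.
If $e\in X$ and $h(e)=1$, then \eqref{eq:fh} shows that the forms on $X$ which agree with $\chi_w$ on $Z_X\cap N_e$ are
\begin{equation}\label{eq:extend}
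f_wh+\psi'',\qquad \psi''\text{ a form on }X/Ke.
\end{equation}

\begin{lemma}\label{lem:heis}
\begin{enumerate}
\item Suppose that $\psi=fh+\psi''$ occurs in $V$, where $f\neq0$, $f(e)=0$, $h(e)=1$ and $\psi''$ is a form on $X/Ke$.
Then $V_\psi$ is a direct sum of nonzero spaces $V_{\psi,w}$, indexed by the $w\in W/X$ with $f_w=f$.
If $c$ acts on $X$ as a scalar $\lambda$ with $\lambda\bar\lambda=1$, then $cV_{\psi,w}=V_{\psi,\lambda^{-1}cw}$.
\item $V$ is isotropic if and only if $V(e,w)\neq0$ for some $e$ and some $w\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $N_X\cap N_e$ acts on $V_\psi$ through its quotient $(e^\perp/X)^*$.
Let $V_{\psi,w}$ be the eigenspace of $\chi_w$. By \eqref{eq:extend}, only the $w$ with $f_w=f$ can appear.
Conjugation by $c$ is conjugation by the isometry $\lambda^{-1}c$, which fixes $e$. This gives the formula in (1).
Since $N_X$ is transitive on the index set, every summand is nonzero.

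If a hyperbolic form $fh$ on a plane occurs and $e$ spans $\ker f$, then $Z_e$ acts trivially on $V_{fh}$ and $N_e$ does not.
Conversely, suppose $V(e,w)\neq0$. Choose a singular $x\in e^\perp$ with $(x,w)\neq0$.
Some form \eqref{eq:extend} on $\langle e,x\rangle$ occurs, and all such forms are hyperbolic.
\end{proof}

\begin{remark}\label{rem:small}
Every irreducible $G$-module that is not listed in the main theorem is isotropic.
In the orthogonal case, $Z_X$ is a long root subgroup when $X$ is a plane, and all its nontrivial characters are hyperbolic.
In the unitary case, an irreducible module in which no nontrivial linear character of $N_e$ occurs is trivial or a Weil module \cite[Theorem~2.6]{GMST}.
In the symplectic case, a quadratic form with a zero outside its radical is hyperbolic on some plane, so our two definitions of ``anisotropic'' agree.

Although we will not need it, the symplectic exceptions are small.
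For even $q$ they are trivial or Weil modules \cite[Theorem~1.2]{GT}.
For odd $q$, let $j\leq2$ be the largest rank of a form occurring in $V$. Take an occurring nondegenerate form $\psi$ on a singular $j$-space $X$.
As a module for $N_X\rtimes\Sp(X^\perp/X)$, the space $V_\psi$ is the tensor product of a Weil representation of dimension at most $q^n$ and a module $M$ for $\Sp(X^\perp/X)$.
Transvections act trivially on $M$, since otherwise a form of rank $j+1$ would occur.
This semidirect product has index less than $q^{2n}$ in $G$, so $\dim V<q^{3n}$.
\end{remark}

Let $X_0$ be a plane in a singular subspace $X$, and let $f\in X^*$ be nonzero on $X_0$.
A \emph{family} for $(X_0,f)$ is a set
\[
\{\psi+fh : h\in X^*,\ h(X_0)=0\},\qquad \psi=fh_0+\psi',
\]
where $f,h_0$ restrict to a basis of $X_0^*$ and $\psi'$ is a form on $X/X_0$.
Its $|K|^{\dim X-2}$ members are conjugate under $\SL(X)$, and hence under $G$.
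Lemma~\ref{lem:heis}(1) applies to those that occur, with this $f$.

\begin{lemma}\label{lem:family}
Let $d=\dim X$.
\begin{enumerate}
\item If $V$ is isotropic, then some family for $(X_0,f)$ occurs in $V$.
\item Let $c\in\GL(X)$ satisfy $cf\notin Kf$. If $c$ fixes the members $\psi+fh$ and $\psi+fh'$, then $h-h'\in Kf+Kcf$. So $c$ fixes at most $|K|$ members.
\item Let $C\leq\GL(X)$ be cyclic, with $cf\notin Kf$ for every nonscalar $c\in C$.
For all but at most $d|K|\log_2|K|$ members, the stabilizer in $C$ consists of scalars $\lambda$ with $\lambda\bar\lambda=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a hyperbolic form on $X_0$ with factor $f|_{X_0}$, and extend it to a form on $X$ that occurs in $V$.
Splitting off $X_0$ writes the extension as $f_1h_0+\psi'$, where $f_1=f$ on $X_0$.
An element of $\SL(X)$ that is trivial on $X_0$ and $X/X_0$ carries $f_1$ to $f$. This proves (1).

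In (2), $c$ fixes $f(h-h')$. If $h\neq h'$, then $c$ preserves the plane spanned by $f$ and $h-h'$, which must be $Kf+Kcf$.

For (3), work modulo the scalars of norm one.
The group $C$ has fewer than $|K|^d$ elements, so its quotient has at most $d\log_2|K|$ subgroups of prime order.
Apply (2) to a generator of each, noting that the other scalars fix no nonzero form.
\end{proof}

Call a vector of a $K[g]$-module \emph{faithful} if it has the same annihilator as the module.

\begin{lemma}\label{lem:parabolic}
If $g\in G$ stabilizes a singular subspace $X$ of dimension $d\geq8$, then $g$ has minimal polynomial $x^{o(g)}-c_g$ on every irreducible isotropic module.
\end{lemma}
\begin{proof}
Let $A=\langle g\rangle Z(G)$ and fix $\theta$.
The group $A\cap Z_X=\langle z\rangle$ has order $1$ or $p$.
Choose $w\in W$ that is faithful in $W/X^\perp$, and also faithful in $W$ if $z\neq1$, or in $W/X$ if $z=1$.
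This is possible, because in each primary component we need only avoid two proper subspaces.
Put $f=f_w$. If $c\in A$ and $cf\in Kf$, then $c$ is scalar on $W/X^\perp$, and hence on $X$.

Choose a plane $X_0\subset X$ on which $f$ is nonzero. If $z\neq1$, require also that $X_0$ avoid the nonzero vector $zw-w$.
Take a family for $(X_0,f)$ that occurs in $V$.
By \eqref{eq:fh}, at least $|K|^{d-2}/p$ of its members take the value $\theta(z)$ at $z$.
This number exceeds $d|K|\log_2|K|$.
So one such member $\psi$ has a stabilizer in $A$ that acts on $X$ by scalars of norm one.

Let $c$ lie in this stabilizer, acting on $X$ as $\lambda$, and suppose that $c$ stabilizes $V_{\psi,w}$.
Then $c'=\lambda^{-1}c\in K[g]$ satisfies $(c'-1)w\in X$.
If $z=1$, this gives $(c'-1)W\subset X$, so $c'\in Z_X$.
If $z\neq1$, it gives $(c'-1)^2w=0$, so $(c'-1)^2=0$.
In both cases $c'$ is the $p$-part of $c$ and has order dividing $p$.
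The Sylow $p$-subgroup of $A$ is cyclic, so in both cases $c\in\langle z\rangle Z(G)$.
This group acts on $V_{\psi,w}$ through $\theta$, and the orbit principle finishes the proof.
\end{proof}

The remaining elements will be reduced to tori. The next lemma lets us discard an orthogonal summand of $W$.

\begin{lemma}\label{lem:peel}
Let $W=W_1\perp W_2$ be a $g$-stable decomposition, where $W_2$ has Witt index at least $3$.
Let $A_1\geq Z$ be an abelian subgroup of $\hat G$ that centralizes $\hat G(W_2)$, acts on $W_2$ by scalars, and acts on $W_1$ by polynomials in $g$.
If $V$ is isotropic, then $\sigma_{A_1/Z}V$ is an isotropic $\hat G(W_2)$-module for every $\theta$.
\end{lemma}
\begin{proof}
Take a hyperbolic form $\psi=fh$ on a singular plane in $W_2$.
Let $w=w_1+w_2$, where $w_1\in W_1$ is faithful and $w_2\in W_2$ has $f_{w_2}=f$.
The stabilizer of $V_{\psi,w}$ in $A_1$ is $Z$. Hence $\sigma_{A_1/Z}V_\psi\neq0$.
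\end{proof}

Suppose that $W$ is a $k$-dimensional unitary space over a field $E=\FF_{Q^2}\supset K$, and that the given form on $W$ is a trace of the form over $E$.
Then $H=\GU_k(Q)$ is a group of isometries of $W$. When $k=1$ we call it a \emph{Singer torus}.

In the Clifford group, $\SU_k(Q)$ lifts to a normal subgroup of the preimage of $H$, since $\SL_k$ is simply connected.
The quotient is a central extension of a cyclic group, so it is abelian.
Thus every character of the kernel $K^\times$ extends to the preimage of $H$.
After a twist by a linear character, we may therefore regard our modules as modules for $\GU_k(Q)$ itself.
The twist affects neither fullness nor isotropy.

Assume that $E\neq K$ and $k\geq6$. Let $X$ be a singular $E$-subspace of dimension $m=\lfloor k/2\rfloor$.
Call a character of $Z_X$ \emph{good} if its stabilizer in $Z(H)$ is $Z$, and its restriction to $Z_X\cap H$ is a Hermitian form of rank at least $2$ over $E$.

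\begin{lemma}\label{lem:field}
Let $X_0$ be a $K$-plane in an $E$-line $X_1\subset X$.
In any family for $(X_0,f)$, at most $2(Q+1)$ of the $Q^{2m-2}$ members $\psi+fh$ with $h(X_1)=0$ fail to be good.
Consequently, if $V$ is isotropic, then $\sigma_{Z(H)/Z}V$ is an isotropic $H$-module for every $\theta$.
\end{lemma}
\begin{proof}
Write $f=\Tr_{E/K}\tilde f$ and $h=\Tr_{E/K}\tilde h$, with $\tilde f,\tilde h$ linear over $E$.
By \eqref{eq:fh}, $fh$ restricts to $\tilde f\tilde h$, up to a fixed rescaling of $\tilde h$.
Write the restriction of $\psi+fh$ as a matrix with respect to $X=X_1\oplus\ker\tilde f$.
Its diagonal blocks do not depend on $h$, and its off-diagonal row takes each value once.
If the rank is at most one, the diagonal blocks determine that row up to a scalar of norm one. This excludes at most $Q+1$ members.
By Lemma~\ref{lem:family}(2), an element of $Z(H)\setminus Z$ fixes at most one member, since no nonzero element of $Ef$ vanishes on $X_1$. This excludes at most $Q+1$ more.
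As $Q^4>2(Q+1)$, a good form occurs in every isotropic $V$, and the orbit principle applies.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Suppose that $k=13$ and $Q\geq7$, where now $E=K$ is allowed. Let $T=\GU_1(Q)^{13}$ be a diagonal torus of $H$.
Every isotropic $\hat G$-module $V$ is $T$-full.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:field} and \eqref{eq:stages}, we may assume that $E=K$.
Let $W_2$ be the sum of two coordinate lines, and $W_1$ the sum of the others.
Let $T_1$ consist of the elements of $T$ that are scalar on $W_2$.
Take a singular vector $e\neq0$ in $W_2$, and identify $e^\perp/Ke$ with $W_1$.
There is a nonzero $w\in W_1$ with $V(e,w)\neq0$.
We may replace $w$ by any nonzero vector of the same norm.
Every element of $\FF_Q$ is a sum of eleven nonzero elements, so we may assume that no coordinate of $w$ is zero.

The stabilizer of $V(e,w)$ in $T_1$ is then $Z$.
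So $M=\sigma_{T_1/Z}V$ contains a nonzero $Z_e$-fixed vector $v$ whose components are indexed by the $T_1$-orbit of $w$.
Let $\delta$ generate $\FF_Q^\times$, and let $d=\mathrm{diag}(\delta,\delta^{-1})\in\SU(W_2)$ in a hyperbolic basis that begins with $e$.
The components of $d^2v$ are indexed by the orbit of $\delta^{-2}w$.
This is a different orbit, since $\delta^2$ has norm $\delta^4\neq1$. Hence $dv\neq d^{-1}v$.
Lemma~\ref{lem:rankone}, applied to $\GU(W_2)$, gives $\sigma_{T/T_1}M\neq0$.
\end{proof}

\begin{lemma}\label{lem:singer}
Let $T$ be a Singer torus, and let $n=2a\geq20$.
If $W$ is symplectic, or if $W$ is orthogonal and $a$ is even, then every isotropic $\hat G$-module $V$ is $T$-full.
\end{lemma}
\begin{proof}
In each case we apply Lemma~\ref{lem:rankone} to a subgroup $H\supset T$ of rank one over a field $\FF_Q$.
The group $B=UD$ is the stabilizer of a singular $\FF_Q$-line $X$, and $T\cap B=Z$.
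Let $\delta$ generate $\FF_Q^\times$, and let $d\in D$ act on $X$ as $\delta$. Then $sds^{-1}$ acts on $X$ as $\delta^{-1}$.

\subsubsection*{Case 1: $W$ is orthogonal}
Put $Q=q^{a/2}$. Take $H=\SO_4^-(Q)$, or $\Omega_4^-(Q)$ if $q$ is even.
By Lemma~\ref{lem:family}, some member $\psi$ of an occurring family on $X$ is not fixed by $\delta^2$.
The group $U\leq N_X$ acts freely on the elements of $W/X$ outside $X^\perp/X$.
It therefore permutes the spaces $V_{\psi,w}$ freely, and $V_\psi^U\neq0$.
The elements $d$ and $sds^{-1}$ move this space into different eigenspaces of $Z_X$.

\subsubsection*{Case 2: $W$ is symplectic}
Put $Q=q^a$ and $H=\SL_2(Q)$. Then $X$ is Lagrangian and $U\leq Z_X$.
Identify both $X^*$ and the character group of $U$ with $\FF_Q$, in such a way that $fh$ restricts to the product of $f$ and $h$ in $\FF_Q$.

Suppose first that a form $\psi=\alpha\beta+\psi'(\gamma_1,\dots,\gamma_{a-2})$ occurs in $V$, where $\alpha,\beta,\gamma_1,\dots,\gamma_{a-2}$ is a basis of $X^*$ and $\psi'\neq0$.
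We may replace this basis by any other.
Choose independent $\gamma_i$ for which the value $\gamma\in\FF_Q$ of $\psi'$ is nonzero. To do so, fix all but one of the variables, leaving one that appears in $\psi'$, and avoid the at most two roots.
Let $L$ be the span of the $\gamma_i$, and put $\beta=-\gamma/\alpha$.
By considering the $q+1$ possible linear relations, we see that $\alpha$ and $\beta$ are dependent modulo $L$ for at most
\[
2(|L|-1)+2(q-1)|L|=2Q/q-2<Q-1
\]
nonzero values of $\alpha$.
So we can arrange that $\psi$ is trivial on $U$, that is, $V_\psi\subset V^U$.
The form $\psi$ takes $q$ values on $X\setminus0$, where $\langle\delta^2\rangle$ has only $\gcd(2,q-1)$ orbits.
Hence $\delta^2$ does not fix $\psi$, and we finish as in Case~1.

Otherwise, every occurring form that is hyperbolic on a plane is a product of two linear forms.
Choose independent $e,w\in X$ with $V(e,w)\neq0$.
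For $y\in X\setminus\langle e,w\rangle$, the group $Z_y$ preserves $V(e,w)$. Suppose that it acts nontrivially.
Choose $x$ perpendicular to $e$ and $y$, but not to $w$.
Then some form \eqref{eq:extend} on $\langle e,x,y\rangle$ occurs and is nonzero at $y$.
This form is hyperbolic on $\langle e,x\rangle$, so it is a product, and its factor vanishing at $e$ is a multiple of $f_w$.
This contradicts $f_w(y)=0$.

A nonzero quadratic form is nonzero on at least a quarter of the vectors of $X$. So these groups $Z_y$ generate $Z_X$, and $V(e,w)\subset V^{Z_X}\subset V^U$.
The group $N_e$ stabilizes $X$ and acts nontrivially on $V(e,w)$.
Thus the kernel of $\GL(X)$ on $V^{Z_X}$ does not contain $\SL(X)$, and so consists of $\FF_q$-scalars.
In particular, $\delta^2$ acts nontrivially on $V^{Z_X}$.
\end{proof}

We turn to the group $H=\GU_r(q)$, where $r=2m+1$.
Let $x_1,\dots,x_m$ be a basis of a maximal singular subspace, and put $X_i=\langle x_1,\dots,x_i\rangle$.
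Let $U_i$ be the unipotent radical of the stabilizer of $X_1\subset\dots\subset X_i$.
Using a fixed hyperbolic basis, identify $X_i^\perp/X_i$ with a subspace of the natural module.
For an $H$-module $Y$, let $Y_{\geq2}$ be the sum of the $Y_\psi$ for forms $\psi$ on $X_m$ of rank at least $2$. Put
\[
\beta(Y)=\max_{e,\ w\neq0}\dim Y(e,w),\qquad \eta=q^{-r/3}.
\]
For $r\geq5$, every orbit of $\GU_{r-2}(q)$ on nonzero vectors has at least $q^{2r-6}$ elements. So
\begin{equation}\label{eq:beta}
\beta(Y)\leq q^{6-2r}\dim Y.
\end{equation}
Moreover, for a pair $(e,w)$ in $X_i^\perp/X_i$ with $w\neq0$, the eigenspace formed in $\GU(X_i^\perp/X_i)$ satisfies
\begin{equation}\label{eq:jacquet}
\dim Y^{N_{X_i}}(e,w)\leq\beta(Y).
\end{equation}
Indeed, the stabilizer of $X_i$ in $N_e$ acts on this space through $\chi_w$, so the space lies in $\bigoplus_{x\in X_i}Y(e,w+x)$.
The stabilizer of $e$ in $N_{X_i}$ permutes these summands transitively.
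Hence the projection to $Y(e,w)$ is injective on our space.

\begin{lemma}\label{lem:size}
Let $r$ be sufficiently large, and let $Y$ have no nonzero anisotropic submodule. Then
\[
\dim Y^{U_{m-1}}\leq rq^{44}\beta(Y)\quad\text{and}\quad\dim Y_{\geq2}\geq(1-\eta)\dim Y.
\]
\end{lemma}
\begin{proof}
Write $\beta=\beta(Y)$ and $M=Y^{U_{m-1}}$.
For $1\leq i\leq m-2$, let $S_i=\SL(\langle x_i,x_{i+1}\rangle)$.
Let $U'$ be the unipotent radical obtained by omitting $X_i$ from the flag $X_1\subset\dots\subset X_{m-1}$.
Then $M$ is the fixed space of a root subgroup of $S_i$ on $Y^{U'}$.
Each of the other $q^2-1$ eigenspaces lies in some $Y^{N_{X_{i-1}}}(x_i,w)$ with $w\neq0$.
By \eqref{eq:jacquet}, $M$ has codimension at most $q^2\beta$ in $Y^{U'}$.
Two root subgroups generate $S_i$, so $M^{S_i}$ has codimension at most $q^2\beta$ in $M$.
Hence the vectors fixed by $\SL(X_{m-1})$ have codimension at most $mq^2\beta$ in $M$.

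The space $W'=X_{m-5}^\perp/X_{m-5}$ has dimension $11$, so it contains at most $q^{44}$ pairs $(e,w)$.
Suppose that $\dim M>(mq^2+q^{44})\beta$.
Then some nonzero $v\in M$ is fixed by $\SL(X_{m-1})$ and has zero projection to every $Y^{N_{X_{m-5}}}(e,w)$ with $w\neq0$.
By \eqref{eq:extend}, $v$ has zero projection to $Y_\psi$ for every hyperbolic form $\psi$ on a singular plane in $W'$.

A basis of an arbitrary plane involves two vectors of $X_{m-1}$ and two functionals on $X_{m-1}$.
There is a $4$-space in $X_{m-1}$ that contains the two vectors and has a complement killed by the two functionals.
So $\SL(X_{m-1})$ can move any plane into $W'$.
Thus $v$ has zero projection to $Y_\psi$ for every hyperbolic form on every singular plane.
The vectors with this property form an anisotropic submodule. This contradiction proves the first inequality.

For the second, let $y_i$ be the total dimension of the spaces $(Y^{U_i})_\psi$, where $\psi$ has rank at most one on $X_m/X_i$.
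Let $y_i'$ be the contribution of the forms with $x_{i+1}$ in their radical.
Suppose that $j=m-i\geq2$. All forms of rank one are conjugate, so
\[
\frac{y_i}{q^{2j}-1}\leq\frac{y'_i}{q^{2j-2}-1}.
\]
By \eqref{eq:extend}, the space counted by $y_i'$ lies in the sum of the $Y^{U_i}(x_{i+1},w)$ with $w\in X_m^\perp/X_{i+1}$.
Projecting to the term $w=0$ gives $y'_i\leq y_{i+1}+(q^{2j}-1)\beta$. Therefore
\[
\frac{y_i}{q^{2j}-1}\leq\frac{y_{i+1}}{q^{2j-2}-1}+(q^2+1)\beta .
\]
Sum over $0\leq i\leq m-2$, and use $y_{m-1}\leq\dim M$ and \eqref{eq:beta}. We obtain
\[
y_0\leq q^{2m}\cdot2rq^{44}\beta\leq2rq^{49-r}\dim Y\leq\eta\dim Y.\qedhere
\]
\end{proof}

We need three known facts about characters. Here $R_T(\vartheta)$ is a Deligne--Lusztig character. The symbols $\pp_\rho$, $\ee_j$, $\mathsf s_\mu$ and $K_{\mu\lambda}(t)$ denote power sums, elementary symmetric functions, Schur functions and Kostka--Foulkes polynomials, as in \cite{Mac}.
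\begin{enumerate}
\item[(C1)] Every irreducible $H$-module has a \emph{label}, which is a semisimple $\ell'$-element $s\in H$ taken up to conjugacy.
The ordinary characters in its block lie in Lusztig series of elements with $\ell'$-part $s$ \cite{BM}.
Its Brauer character is an integer combination of the restrictions to $\ell'$-elements of characters in the series of $s$ \cite[Theorem~5.1]{GH}.
Harish-Chandra induction preserves labels.
\item[(C2)] The map $R_{T_\rho}(1)\mapsto\pp_\rho$ identifies the span of the unipotent characters of $\GU_k(q)$, or of $\GL_k(q^2)$, with the symmetric functions of degree $k$.
Harish-Chandra induction from $\GL_j(q^2)\times\GU_k(q)$ becomes $(A,B)\mapsto A[\pp_2]B$.
The unipotent part of the Gelfand--Graev character of $\GL_j(q^2)$ is $\ee_j$. See \cite{DM}.
\item[(C3)] The generalized Gelfand--Graev character $\Gamma_\lambda$ of $\GU_k(q)$ is defined using the Dynkin grading of a nilpotent element of Jordan type $\lambda$.
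It is induced from an irreducible character $\kappa_\lambda$ of the unipotent group of positive degree.
In degree at least $2$, $\kappa_\lambda$ is a multiple of the linear character given by pairing with the nilpotent element. This character is trivial in degree at least $3$.
Kawanaka's formula \cite[(3.2.14)]{Ka} (see also \cite[Section~2]{Cl}) states that, for all $q$,
\[
\Gamma_\lambda=\pm\sum_{\rho\vdash k}\frac{\sgn(\rho)}{z_\rho}\Big(\sum_\mu\chi^\mu_\rho K_{\mu\lambda}(-q)\Big)\sum_\vartheta R_{T_\rho}(\vartheta).
\]
So its unipotent part is $\gamma_\lambda=\pm\sum_\mu K_{\mu\lambda}(-q)\mathsf s_{\mu'}$.
\end{enumerate}

Now let $r$ be an odd prime, and let $T$ be a Singer torus of $H$, of order $q^r+1$.
Every $t\in T\setminus Z(H)$ is irreducible and has centralizer $T$.
So a character $\chi$ has $\chi(t)=\sum_\vartheta\langle\chi,R_T(\vartheta)\rangle\vartheta(t)$.
Call a label \emph{reducible} if it is neither scalar nor irreducible.
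By (C1), all characters of a block with a reducible label vanish on $T\setminus Z(H)$.
Put $\tau=[T_{\ell'}:Z(H)_{\ell'}]$, and write $Y_\theta$ for the $\theta$-eigenspace of $T_{\ell'}$ on $Y$.

\begin{lemma}\label{lem:brauer}
Let $r$ be a sufficiently large prime.
Suppose that $Y$ has no nonzero anisotropic submodule, and that $Z(H)_{\ell'}$ acts on $Y$ through $\theta$. Then
\[
(1-\eta)\dim Y\leq\tau\dim Y_\theta\leq(1+\eta)\dim Y.
\]
\end{lemma}
\begin{proof}
Let $t\in T_{\ell'}\setminus Z(H)$. We claim that the Brauer character $\varphi$ of any irreducible module $L$ satisfies
\begin{equation}\label{eq:value}
|\varphi(t)|\leq r^3(q+1)\big(2^mq^{6-2r}\dim L+\dim L^{U_{m-1}}\big).
\end{equation}
Grant this, and sum over the composition factors of $Y$.
By Lemma~\ref{lem:size} and \eqref{eq:beta}, the Brauer character of $Y$ at $t$ has absolute value at most
\[
r^3(q+1)(2^m+rq^{44})q^{6-2r}\dim Y\leq q^{-4r/3}\dim Y,
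\]
since $2^m\leq q^{r/2}$.
As $\tau\leq q^r$, the lemma follows from orthogonality of the characters of $T_{\ell'}$.

If the label of $L$ is reducible, then $\varphi(t)=0$.
If it is irreducible, then $\varphi$ is the restriction of some $\pm R_T(\vartheta)$, so $|\varphi(t)|\leq r$ and $\dim L\geq q^{2r}$.
Both cases satisfy \eqref{eq:value}.
If the label is scalar, a twist by a linear character makes it $1$.
Then $\varphi$ is the restriction of a combination $\tilde\varphi$ of unipotent characters, and $\varphi(t)=\langle\tilde\varphi,\pp_r\rangle$.

Put $\mathsf E(u)=\sum_j\ee_ju^j$. Logarithmic differentiation gives
\[
\sum_{k\text{ odd}}\pp_ku^k=\frac{u\,\big(\mathsf E'(u)\mathsf E(-u)+\mathsf E'(-u)\mathsf E(u)\big)}{2\,\mathsf E(u)\mathsf E(-u)}.
\]
Also $\mathsf E(u)\mathsf E(-u)=\sum_j(-1)^j\ee_j[\pp_2]u^{2j}$.
Expanding the reciprocal of this series, we get
\[
\pp_r=\sum_\alpha\ \sum_{a+b=r-2|\alpha|}\pm a\,\ee_\alpha[\pp_2]\,\ee_a\ee_b ,
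\]
where $\alpha$ runs over the $2^m$ compositions of size at most $m$.
Each $\ee_a\ee_b$ is a sum of distinct Schur functions with at most two columns.
Since $K_{(a+i,b-i),(a,b)}(u)=u^i$, (C3) gives
\[
\mathsf s_{(a,b)'}=\pm\gamma_{(a,b)}\pm q\gamma_{(a+1,b-1)},
\]
where the last term is absent if $b=0$.
Hence $\pp_r$ is a combination of at most $2^mr$ functions $\ee_\alpha[\pp_2]\gamma_{(a,b)}$ with $a>b$. The coefficients have absolute value at most $r^2(q+1)$.

By (C2), $\ee_\alpha[\pp_2]\gamma_{(a,b)}$ is the unipotent part of a character that is Harish-Chandra induced from Gelfand--Graev characters of the $\GL_{\alpha_i}(q^2)$ and from $\Gamma_{(a,b)}$.
That character is induced from an irreducible character of a $p$-subgroup.
Its inner product with $\tilde\varphi$ is the multiplicity $\mu$ of this irreducible character in $L$. There are three possibilities.
\begin{itemize}
\item Some part of $\alpha$ exceeds $1$. Let $\alpha_i$ be the first such part.
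The isotypic component lies in $L^{N_{X_{i-1}}}(x_i,w)$, with $w$ a nonzero multiple of $x_{i+1}$.
So $\mu\leq\beta(L)$ by \eqref{eq:jacquet}.
\item $\alpha=(1^j)$ and $a\geq3$.
Let $e\in X_j^\perp/X_j$ span the top degree $a-1$ of the grading.
The group $N_e$ of $\GU(X_j^\perp/X_j)$ has positive degree, and $Z_e$ has degree $2a-2\geq4$.
So $\kappa_{(a,b)}$ is trivial on $Z_e$.
It is nontrivial on $N_e$, because the nilpotent element, of degree $-2$, does not kill $e$.
Thus $\kappa_{(a,b)}$ contains some $\chi_w$ with $w\neq0$, and again $\mu\leq\beta(L)$.
\item $\alpha=(1^j)$, and $(a,b)$ is $(1,0)$ or $(2,1)$.
Then $j\geq m-1$, so $\mu\leq\dim L^{U_{m-1}}$.
\end{itemize}
Together with \eqref{eq:beta}, these bounds prove \eqref{eq:value}.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $r$ be an odd prime, and let $L$ be an irreducible $\GU_r(q)$-module.
\begin{enumerate}
\item If $L$ has a reducible label, then it is $T$-full.
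\item If $r$ is sufficiently large and $L$ is isotropic, then $L$ is $T_{\ell'}Z(H)$-full. It is $T$-full except possibly when $\ell=r$ and $r\mid q+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), all characters of the block vanish on $T\setminus Z(H)$, so $\dim L_\theta=\dim L/\tau$.
By Brauer's second main theorem, some character of a block is nonzero at any given element of a defect group.
So no element of $T_\ell\setminus Z(H)$ lies in a defect group, and $L|_{T_\ell}$ is projective relative to $Z(H)_\ell$.
This central group acts trivially. Hence $L_\theta$ is a nonzero free module for $T_\ell/Z(H)_\ell$.

In (2), Lemma~\ref{lem:brauer} gives $\dim L_\theta\geq\dim L/2\tau>0$.
It remains to treat a prime $\ell\neq r$ that divides $[T:Z(H)]$, since $r$ divides this index only if $r\mid q+1$.
The index is congruent to $r$ modulo $q+1$, so $\ell\nmid q+1$, and $-q$ has order $r$ modulo $\ell$.
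Thus $T_\ell$ is a Sylow subgroup of $H$.
It meets its other conjugates trivially, and its normalizer $N$ contains $T$ with index $r$.

By the Green correspondence, $L|_N$ has at most one nonprojective indecomposable summand.
Such a summand is a summand of a module induced from an indecomposable $T$-module.
So a generator of $T_\ell$ has at most $r$ Jordan blocks on $L$ of size less than $|T_\ell|$.
By \eqref{eq:beta}, $\dim L\geq q^{2r-6}$. Hence
\[
\dim L_\theta\geq\tfrac12q^{r-6}|T_\ell|>r|T_\ell|,
\]
and $L_\theta$ contains a block of full size.
\end{proof}

\begin{lemma}\label{lem:composite}
Let $n$ be odd, composite and sufficiently large, and let $T$ be a Singer torus of $\GU_n(q)$.
Every isotropic module $V$ is $T$-full.
\end{lemma}
\begin{proof}
Write $n=rd$, where $r$ is the least prime factor of $n$. Then $d\geq\sqrt n$. Put $Q=q^d$.

\subsubsection*{Case 1: $Q-1$ has no prime factor other than $2$ and $\ell$}
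By Zsigmondy's theorem, $q^j-1$ has an odd primitive prime divisor for every divisor $j>1$ of $d$.
So $d$ is prime and $\ell\equiv1\pmod d$.
Apply Lemma~\ref{lem:field} to $\GU_d(q^r)\supset T$. Then apply Lemma~\ref{lem:prime}(2) to an isotropic composition factor of the resulting module.

\subsubsection*{Case 2: $Q-1$ has a prime factor $s\neq2,\ell$}
Let $E=\FF_{Q^2}$ and $H=\GU_r(Q)\supset T$.
Let $X$ be a singular $E$-line, put $U=N_X\cap H$, and take $0\neq f=f_w\in X^*$.
The map $z\mapsto zw-w$ identifies $Z_X\cap H$ with an $\FF_Q$-line $\Lambda\subset X$.
Since $|\Lambda|=q^d$ and $|X|=q^{2d}$, we can choose a $K$-plane $X_0$ with $f(X_0)\neq0$ and $X_0\cap\Lambda=0$.

Take a family for $(X_0,f)$ that occurs in $V$.
By \eqref{eq:fh}, its members restrict to all characters of $Z_X\cap H$ equally often.
So $q^{d-4}$ of them restrict trivially.
By Lemma~\ref{lem:family}(3), one such member $\psi$ has a stabilizer in $E^\times$ that consists of the $K$-scalars of norm one.
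The group $U/(Z_X\cap H)$ permutes the spaces $V_{\psi,w}$ freely, so $V_\psi^U\neq0$.

Let $D_0$ be the subgroup of order $s$ in the first factor of the Levi subgroup $\GL_1(E)\times\GU_{r-2}(Q)$.
Since $s\nmid Q+1$, the group $Z(H)\times D_0$ acts faithfully on $X$, and its stabilizer of $\psi$ is $Z$.
By the orbit principle, $\sigma_{Z(H)/Z}V$ contains a nonzero $U$-fixed vector on which $D_0$ acts by a nontrivial character.
So does one of its composition factors $L$.

Thus $L$ is a quotient of a module that is Harish-Chandra induced from an irreducible module on which $D_0$ acts nontrivially.
By (C1), the label of $L$ has an eigenvalue in $E$ of order divisible by $s$.
Such a label is reducible. Lemma~\ref{lem:prime}(1) and \eqref{eq:stages} finish the proof.
\end{proof}

The case left open in Lemma~\ref{lem:prime} will only arise inside a larger group, where the following lemma applies.
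In this case $T_\ell$ is cyclic of order $\ell|Z(H)_\ell|$.

\begin{lemma}\label{lem:crux}
Let $r=\ell$ be a sufficiently large prime dividing $q+1$.
Let $Y$ be a module for $H=\GU_r(q)$ on which $Z(H)_{\ell'}$ acts through $\theta$.
Let $\xi$ be the product of an element of $T_\ell$ and an $H$-automorphism of $Y$.
Suppose that $\zeta=\xi^\ell$ satisfies $\zeta^b=1$, where $b$ is a power of $\ell$ with $\ell\leq b\leq q+1$.
Suppose also that $\zeta$ has at least $\nu>0$ Jordan blocks of size $b$ on $Y_{\geq2}$, and that
\[
\dim Y_{\geq2}\leq(b+\tfrac12)\nu .
\]
Then $\xi$ has a Jordan block of size $\ell b$ on $Y_\theta$.
\end{lemma}
\begin{proof}
The largest anisotropic submodule of $Y$ is $\xi$-stable, and factoring it out does not change $Y_{\geq2}$.
So we may assume that it is zero.
Since $\zeta$ commutes with $H$, the space $I=(\zeta-1)^{b-1}Y$ is a submodule, of dimension at least $\nu$.
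Lemma~\ref{lem:size} gives
\[
(1-\eta)\dim Y\leq(b+\tfrac12)\dim I .
\]

A Jordan block of $\xi$ splits into $\ell$ blocks of $\zeta$, whose sizes differ by at most one.
Suppose that the block has size less than $\ell b$, and that $j>0$ of the smaller blocks have size $b$.
Then $j\leq\ell-1$, and there is also a block of size $b-1\geq j$.
So if the lemma fails, then $(b+1)\dim I_\theta\leq\dim Y_\theta$.
Applying Lemma~\ref{lem:brauer} to both $I$ and $Y$, we get
\[
(b+1)(1-\eta)\dim I\leq(1+\eta)\dim Y.
\]
The two displayed inequalities force $(3b+3)\eta\geq\frac12$.
This is false for large $r$, since $b\leq q+1$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $W$ be orthogonal of dimension $2a$, where $a$ is odd and sufficiently large, and let $T$ be a Singer torus.
Every isotropic $\hat G$-module $V$ is $T$-full.
\end{lemma}
\begin{proof}
Let $E=\FF_{q^2}$ and $H=\GU_a(q)\supset T$.
Lemmas~\ref{lem:field}, \ref{lem:prime} and~\ref{lem:composite} give the result unless $a=\ell$ and $\ell\mid q+1$. Assume this, and write $a=2m+1$.

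Let $X$ be a maximal singular $E$-subspace.
Let $\gamma$ be the total dimension of the spaces $V_\psi$ with $\psi$ good. It is positive by Lemma~\ref{lem:field}.
Let $\gamma'$ be the total dimension for the other $\psi$ whose restriction to $Z_X\cap H$ has rank at least $2$.

A nonzero Hermitian form is nonzero on at least half of all $E$-lines.
So there is an $E$-line $X_0$ such that the forms that are hyperbolic on the $K$-plane $X_0$ contribute at least $\gamma'/2$ to $\gamma'$.
Fix $0\neq e\in X_0$.
The alternating forms that are hyperbolic on $X_0$ are partitioned into families, with $f=\psi(\,\cdot\,,e)$.
The multiplicity in $V$ is constant on each family. So Lemma~\ref{lem:field} gives
\[
\gamma\geq\frac{\gamma'}2\Big(\frac{q^{2m-2}}{2(q+1)}-1\Big)\geq2(q+1)\gamma'.
\]

Let $Y$ be the $\theta$-eigenspace of $Z(H)_{\ell'}$ on $V$. Let $\xi$ generate $T_\ell$, and put $b=|Z(H)_\ell|$.
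The sum of the $V_\psi$ with $\psi$ good is induced from $Z$ to $Z(H)$.
So its intersection with $Y$ consists of $\nu\geq\gamma/(q+1)$ Jordan blocks of $\xi^\ell$ of size $b$.
The rest of $Y_{\geq2}$ has dimension at most $\gamma'\leq\nu/2$.
By Lemma~\ref{lem:crux}, $\xi$ has a block of size $|T_\ell|$ on $Y_\theta$, as required.
\end{proof}

\begin{lemma}\label{lem:pieces}
Suppose that $g$ stabilizes no singular subspace of dimension at least $8$.
Then $W$ is the orthogonal sum of a $g$-stable subspace $W_0$ of dimension at most $46$ and of irreducible $g$-stable subspaces, which we call \emph{pieces}.
On each piece, $g$ acts as an element of a Singer torus $\GU_1(Q)$. For each $Q$ there are at most $2(Q+1)$ such pieces.
\end{lemma}
\begin{proof}
Let $X$ be a maximal $g$-stable singular subspace. Then $X^\perp/X$ has no nonzero $g$-stable singular subspace.
So its primary components are nondegenerate.
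The semisimple part of $g$ makes the component for an irreducible polynomial $\pi$ into a unitary, symplectic or quadratic space over $K[x]/(\pi)$.
If its dimension were at least $3$, the number of its singular lines would be $1$ modulo $p$, and the unipotent part of $g$ would fix one.
So every $\pi$ has multiplicity at most two on $X^\perp/X$.

Let $W_0$ be the sum of the primary components of $W$ for $x\pm1$ and for the polynomials that occur on $X$ or $W/X^\perp$.
It is nondegenerate, of dimension at most $14+2\cdot14+4$.
The space $W_0^\perp$ has no nonzero $g$-stable singular subspace, and $\pm1$ are not eigenvalues on it.
So its minimal $g$-stable subspaces are nondegenerate, and it is an orthogonal sum of such subspaces.
On each of them, $K[g]$ is a field $\FF_{Q^2}$ with a nontrivial involution that inverts $g$.
There are at most $Q+1$ possibilities for $\pi$, and each is used at most twice.
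\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Remark~\ref{rem:small}, $V$ is isotropic.
By Lemma~\ref{lem:parabolic}, we may assume that $W$ decomposes as in Lemma~\ref{lem:pieces}.
If there are $13$ pieces of the same dimension, let $W_2$ be their sum, and let $T$ be the product of their Singer tori. In this case $Q\geq7$.
Otherwise, let $W_2$ be a piece of largest dimension $k$, and let $T$ be its Singer torus.
Then $n\leq46+6k(k+1)$, so $k$ is as large as we need.

Put $W_1=W_2^\perp$, and write $g=g_1g_2$, where $g_1$ acts trivially on $W_2$ and $g_2\in T$.
The torus $T$ centralizes $g$, and it maps onto $\hat G/G$ by Lang's theorem.
By Clifford's theorem, $g$ has the same minimal polynomial on $V$ as on an irreducible $\hat G$-module lying over $V$ (compare \cite[Lemma~2.1]{TZ}).
So we may assume that $V$ is an irreducible isotropic $\hat G$-module.

Fix $\theta$, and extend it to the abelian group $A=\langle g_1\rangle TZ$.
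Let $Z_2$ be the centre of $\hat G(W_2)$, and put $A_1=\langle g_1\rangle Z_2Z$, so that $A/A_1\cong T/Z_2$.
By Lemma~\ref{lem:peel}, the $\hat G(W_2)$-module $\sigma_{A_1/Z}V$ has an isotropic composition factor $L$.
If $L$ is $T$-full, we are done by \eqref{eq:stages}.
Lemmas~\ref{lem:diagonal}, \ref{lem:singer}, \ref{lem:prime}, \ref{lem:composite} and~\ref{lem:orth} show that it is, except possibly in one situation:
$W$ is unitary, no $13$ pieces have the same dimension, and $W_2$ has prime dimension $r=\ell$, with $\ell\mid q+1$.

In this situation put $H=\GU(W_2)$, $\xi=g_\ell$ and $\zeta=\xi^\ell$. The element $\zeta$ is scalar on $W_2$.

\subsubsection*{Case 1: $\xi$ is scalar on $W_2$}
Then $g_2\in T_{\ell'}Z_2$. By Lemma~\ref{lem:prime}(2), the argument above works with this group in place of $T$.

\subsubsection*{Case 2: $\xi$ is not scalar on $W_2$, and $\zeta$ is a scalar $\lambda$ on $W$}
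The restriction of $\xi$ to $W_2$ generates $T_\ell$, so $\lambda$ generates the Sylow $\ell$-subgroup of $K^\times$.
Hence $x^\ell-\lambda$ is irreducible over $K$, and every $g$-stable subspace has dimension divisible by $\ell$.
It follows that $W_0=0$ and that all pieces have dimension $\ell$.
But $1=\det\xi=\lambda^{n/\ell}$, so there are at least $\ell\geq13$ pieces. This case cannot occur.

\subsubsection*{Case 3: $\zeta$ is not scalar on $W$}
Let $b\geq\ell$ be the order of $\zeta$ modulo $Z$. Then $\ell b$ is the $\ell$-part of $o(g)$, and $\zeta^b$ acts trivially on $V$.
The eigenvalues of $g$ have degree at most $\ell$ over $K$.
So $\xi$ has order at most $\ell(q+1)$, and $b\leq q+1$.
Let $B_1=(A_1)_{\ell'}$, and let $Y$ be the $\theta$-eigenspace of $B_1$ on $V$.
By Lemma~\ref{lem:peel}, $Y$ is an isotropic $H$-module. We verify the last hypotheses of Lemma~\ref{lem:crux}.

Let $\zeta_0=\zeta^{b/\ell}$ act on $W_2$ as $\lambda_0$, and put $W_3=(\zeta_0-\lambda_0)W$.
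This is a nonzero nondegenerate subspace of $W_1$.
Let $X$ be a maximal singular subspace of $W_2$, and let $\psi$ be an occurring form on $X$ of rank at least $2$.
It is hyperbolic on a plane, so Lemma~\ref{lem:heis}(1) applies.
Group the spaces $V_{\psi,w}$ according to the component of $w$ in $W_3$. This gives
\[
V_\psi=\bigoplus_{u\in W_3}V_u .
\]
An element $c$ of $C=B_1\langle\zeta\rangle Z$ that acts on $W_2$ as $\lambda$ carries $V_u$ to $V_{\lambda^{-1}cu}$.

Let $u\neq0$, and let $C_u$ be the stabilizer of $V_u$ in $C$.
It does not contain $\zeta_0$, so $C_u\leq B_1Z$.
An Eichler transformation in $N_X$, formed from $u$ and a vector of $X$, carries $V_0$ to $V_u$ and commutes with $C_u$.
So the orbit of $u$ contributes the induced module $\mathrm{Ind}_{C_u}^CV_0$ to $V_\psi$.
The intersection of this module with $Y$ consists of Jordan blocks of $\zeta$ of size $b$, and there are at least $\dim(V_0\cap Y)$ of them.

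The action on $W_3$ preserves norms, so there are at least $q-1\geq2$ nonzero orbits.
Therefore $Y_\psi$ is the sum of some number $\nu_\psi$ of blocks of size $b$ and a module of dimension at most $\nu_\psi/2$.
Summing over $\psi$ gives $0<\dim Y_{\geq2}\leq(b+\frac12)\nu$, where $\nu=\sum\nu_\psi$.

By Lemma~\ref{lem:crux}, $g_\ell$ has a Jordan block of size $\ell b$ on $Y_\theta$.
The element $g_{\ell'}\in B_1T_{\ell'}$ acts on this space as $\theta(g)$.
So $\theta(g)$ has the same multiplicity as a root of the minimal polynomial of $g$ as it has as a root of $x^{o(g)}-c_g$.
Since $\theta$ was arbitrary, the two polynomials are equal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APV} Amrutha P, A. Prasad and Velmurugan S, \emph{Existence of elementwise invariant vectors in representations of symmetric groups}, arXiv preprint, August 2023.
\bibitem{BM} M. Brou\'e and J. Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. Reine Angew. Math. 395 (1989), 56--67.
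\bibitem{Cl} M. C. Clarke, \emph{On the endomorphism algebra of generalised Gelfand--Graev representations}, arXiv:1008.3292.
\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, second edition, Cambridge University Press, 2020.
\bibitem{DZ1} L. Di Martino and A. E. Zalesskii, \emph{Minimum polynomials and lower bounds for eigenvalue multiplicities of prime-power order elements in representations of classical groups}, J. Algebra 243 (2001), 228--263.
\bibitem{DZ2} L. Di Martino and A. E. Zalesski, \emph{Unipotent elements in representations of finite groups of Lie type}, J. Algebra Appl. 11 (2012).
\bibitem{GH} M. Geck and G. Hiss, \emph{Basic sets of Brauer characters of finite groups of Lie type}, J. Reine Angew. Math. 418 (1991), 173--188.
\bibitem{Gr} M. A. Grechkoseeva, \emph{On element orders in covers of finite simple groups of Lie type}, arXiv:1401.7462.
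\bibitem{GMST} R. M. Guralnick, K. Magaard, J. Saxl and P. H. Tiep, \emph{Cross characteristic representations of symplectic and unitary groups}, J. Algebra 257 (2002), 291--347.
\bibitem{GT} R. M. Guralnick and P. H. Tiep, \emph{Cross characteristic representations of even characteristic symplectic groups}, Trans. Amer. Math. Soc. 356 (2004), 4969--5023.
\bibitem{GuH} S. Gurevich and R. Howe, \emph{Small representations of finite classical groups}, in Representation Theory, Number Theory, and Invariant Theory, Progr. Math. 323, Birkh\"auser, 2017.
\bibitem{Ka} N. Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, Adv. Stud. Pure Math. 6 (1985), 175--206.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.
\bibitem{PVS} A. Prasad, Velmurugan S and A. Staroletov, \emph{Minimal polynomials in spin representations of symmetric and alternating groups}, arXiv:2512.24158.
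\bibitem{PR} D. Prasad and R. Raghunathan, \emph{Relations between cusp forms sharing Hecke eigenvalues}, Represent. Theory 26 (2022).
\bibitem{St} A. Staroletov, \emph{On eigenvalues of permutations in irreducible representations of symmetric and alternating groups}, preprint, 2025.
\bibitem{Sw} J. P. Swanson, \emph{On the existence of tableaux with given modular major index}, Algebr. Comb. 1 (2018), 3--21.
\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, \emph{Hall--Higman type theorems for semisimple elements of finite classical groups}, Proc. London Math. Soc. 97 (2008), 623--668; arXiv:0810.0855.
\bibitem{Za} A. E. Zalesski, \emph{Fixed point free actions of group elements in linear groups and finite group representations}, arXiv:2509.24018.
\end{thebibliography}

\end{document}
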